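\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A direct proof of the Ershov--L\"uck inequality]
{A direct proof of the Ershov--L\"uck inequality\\ for the first $L^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{First $L^2$-Betti number, mod $p$ homology gradient, residually-$p$ group}
\subjclass[2020]{Primary: 20F65; Secondary: 20J05, 46L10}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\caln}{{\mathcal N}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}

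\begin{document}

\begin{abstract}
Let $G$ be a finitely generated group and $(G_i)$ a descending chain of normal
subgroups of $p$-power index with trivial intersection. Ershov and L\"uck showed
that the numbers $b_1(G_i;\IF_p)/[G:G_i]$ decrease to a limit which is at least
$b_1^{(2)}(G)$. We give a short proof of this theorem, and of their version for
chains with arbitrary intersection, which uses neither L\"uck's approximation
theorem nor spectral measures. It comes down to the injectivity of a single square
matrix, which we deduce from the divergence of the harmonic series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The first $L^2$-Betti number and the mod $p$ homology gradient}

Fix a prime $p$. For a group or a space $Y$, write $b_n(Y;\IF_p)$ for the
dimension of $H_n(Y;\IF_p)$. If $Q$ is a group with group von Neumann algebra
$\caln(Q)$, then the \emph{$L^2$-Betti numbers} of a free $Q$-$CW$-complex $X$ are
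\[
b_n^{(2)}(X;\caln(Q))=\dim_{\caln(Q)}H_n\bigl(\caln(Q)\otimes_{\IZ Q}C_*(X)\bigr),
\]
and those of $Q$ are $b_n^{(2)}(Q)=b_n^{(2)}(EQ;\caln(Q))$. The subject of this note
is the following result, which combines \cite[Theorem~1.6]{EL} with its
generalization in \cite[Section~2]{EL}.

\begin{theorem}[Ershov--L\"uck]\label{thm:main}
Suppose that $G_0\supseteq G_1\supseteq\cdots$ are normal subgroups of $p$-power
index in a finitely generated group $G$, and denote their intersection by $K$.
\begin{enumerate}
\item The numbers $b_1(G_i;\IF_p)/[G:G_i]$ form a non-increasing, and hence
convergent, sequence.
\item Its limit satisfies
\[
b_1^{(2)}\bigl(K\backslash EG;\caln(G/K)\bigr)\le
\lim_{i\to\infty}\frac{b_1(G_i;\IF_p)}{[G:G_i]}.
\]
In particular, the limit is at least $b_1^{(2)}(G)$ when $K=\{1\}$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier proofs}

We know of three proofs of the inequality in~(2). Each of them applies L\"uck's
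approximation theorem \cite{L94}, which expresses $L^2$-Betti numbers as limits of
normalized rational Betti numbers. That theorem requires finitely many relators,
and its conclusion can fail without them \cite{LO}. So each proof also needs a
second limiting process.

The first proof in \cite{EL} keeps finitely many $2$-cells at a time, and then
interchanges two limits by means of the monotonicity lemma
\cite[Lemma~4.1]{BLLS}. The second passes to finitely presented groups mapping
onto $G$; this method is refined in \cite[Lemma~3.1]{KS}. The third, due to
Jaikin-Zapirain and Kionke \cite[Appendix]{JK}, compares two Sylvester rank
functions on finitely presented modules and extends the comparison to the
augmentation ideal. A complete account of any of these has to include a proof of
the approximation theorem. The short one in \cite{Kionke} uses spectral measures,
their weak convergence, the Portmanteau theorem and a determinant bound.

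Our proof needs neither limiting process. The rank of a differential modulo $p$ is
attained on a finite square submatrix, however many relators there are, so it is
enough to show that this one submatrix is injective on $\ell^2$. In every finite
$p$-quotient its determinant is a non-zero integer. Expanding the logarithm of
this determinant shows that an $\ell^2$-kernel would make the harmonic series
converge. This is done in Section~\ref{sec:matrices}. In Section~\ref{sec:betti},
one count of dimensions then gives both parts of Theorem~\ref{thm:main}.

\subsection{Origin of the ideas}

The use of integral determinants, and of traces which stabilize in finite
quotients, is due to L\"uck \cite{L94}. The numbers $t_k$ below form his
characteristic sequence, whose relation to kernels and determinants is described
in \cite[Theorem~13.3]{L03}. Lemma~\ref{lem:finite} is classical; compare
\cite{Strebel} and \cite[Lemma~4.1]{BLLS}. Theorem~\ref{thm:injective} could be
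deduced from that lemma and the approximation theorem, but we prove it directly.
Bounding homology by means of an injectivity property is a familiar device in knot
concordance: Cha \cite[Section~3.2]{Cha} obtains bounds like
Theorem~\ref{thm:betti}(2) in this way for amenable groups in Strebel's class. What
we offer is the shorter argument, not a new inequality.

\subsection{Conventions and facts used}

Modules are left modules, and matrices act on row vectors from the right. We write
$\varepsilon\colon\IZ Q\to\IF_p$ for the sum of the coefficients modulo $p$, and
apply it to matrices entrywise. A group is \emph{residually-$p$} if every
non-trivial element survives in some finite $p$-quotient. Any finite set of
non-trivial elements then survives in a single such quotient.

We realize $\caln(Q)$ as the algebra of bounded operators on $\ell^2(Q)$ which
commute with right translations, with $\IC Q$ acting by left multiplication. For
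$a\in\caln(Q)$ and $g\in Q\subseteq\ell^2(Q)$ we have $a(g)=a(1)g$. Hence
$a\mapsto a(1)$ is an injective map $\caln(Q)\to\ell^2(Q)$ which commutes with right
multiplication by $\IZ Q$.

Only two results about $L^2$-invariants are quoted. Both are formal properties
which hold for every group $Q$.
\begin{itemize}
\item[(A)] The function $\dim_{\caln(Q)}$ is defined on all $\caln(Q)$-modules,
takes values in $[0,\infty]$, is additive on short exact sequences, and has value
$1$ on $\caln(Q)$ \cite[Theorem~6.7]{L02}.
\item[(B)] If $H$ has finite index in $Q$, then
$b_n^{(2)}(X;\caln(H))=[Q:H]\cdot b_n^{(2)}(X;\caln(Q))$
\cite[Theorem~6.54(6)]{L02}.
\end{itemize}

\section{Square matrices with invertible augmentation}\label{sec:matrices}

This section contains all of the analysis, in the form of the following statement.

\begin{theorem}[Injectivity on $\ell^2$]\label{thm:injective}
Let $Q$ be a residually-$p$ group, and let $A\in M_r(\IZ Q)$ be such that
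$\varepsilon(A)$ is invertible. Then $A$ acts injectively on $\ell^2(Q)^r$, and
therefore on $\caln(Q)^r$.
\end{theorem}

We begin with its analogue in characteristic $p$.

\begin{lemma}\label{lem:finite}
Let $P$ be a finite $p$-group, and let $A\in M_r(\IZ P)$ be such that
$\varepsilon(A)$ is invertible. Then $A$ acts injectively on $(\IF_pP)^r$.
\end{lemma}

\begin{proof}
The group $P$ acts on the kernel by left multiplication. If the kernel is non-zero,
its cardinality is divisible by $p$, so by counting orbits it contains a non-zero
fixed vector. Such a vector has the form $\sigma v$, where $\sigma=\sum_{g\in P}g$
and $0\ne v\in\IF_p^r$. But $\sigma vA=\sigma\cdot v\,\varepsilon(A)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Let $c$ be the sum of the absolute values of all coefficients in all entries of
$A$. Let $A^*$ be obtained from $A$ by transposing and replacing each group element
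by its inverse, and put
\[
T=I-c^{-2}AA^*\in M_r(\IR Q).
\]
For any quotient $P$ of $Q$, including $Q$ itself, these matrices define operators
$A_P$ and $T_P$ on $\ell^2(P)^r$, and $A^*$ defines the adjoint of $A_P$. The
triangle inequality gives $\|A_P\|\le c$, so $0\le T_P\le I$. Let $e_1,\dots,e_r$ be
the standard basis of $(\IZ Q)^r$, regarded as vectors in $\ell^2(Q)^r$, and set
\[
t_k=\sum_{j=1}^r\langle e_jT^k,e_j\rangle .
\]
Thus $t_k$ is the sum of the coefficients of $1\in Q$ in the diagonal entries of
$T^k$. We claim that
\begin{equation}\label{eq:bound}
\sum_{k=1}^m\frac{t_k}{k}\le 2r\log c\qquad\text{for every }m\ge1.
\end{equation}

Given $m$, choose a finite $p$-quotient $P$ in which all non-trivial group elements
occurring in $T,T^2,\dots,T^m$ survive. In the basis $(ge_j)$ of $\ell^2(P)^r$, where
$g\in P$ and $1\le j\le r$, we read off that $T_P^k$ has trace $|P|\,t_k$ for
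$1\le k\le m$. In the same basis $A_P$ is an integer matrix. It is invertible modulo
$p$ by Lemma~\ref{lem:finite}, so $|\det A_P|\ge1$. Hence the $r|P|$ eigenvalues
$\lambda\in[0,1]$ of $T_P$, counted with multiplicity, satisfy
\[
\prod_\lambda(1-\lambda)=c^{-2r|P|}\,(\det A_P)^2\ge c^{-2r|P|}.
\]
In particular none of them equals $1$, and \eqref{eq:bound} follows from
\[
|P|\sum_{k=1}^m\frac{t_k}{k}
=\sum_\lambda\sum_{k=1}^m\frac{\lambda^k}{k}
\le-\sum_\lambda\log(1-\lambda)
\le 2r|P|\log c .
\]

Now suppose that $\xi A=0$ for a unit vector $\xi\in\ell^2(Q)^r$. The kernel of $A$
is invariant under left translation by $Q$, so we may assume that
$\delta=\sum_j|\langle e_j,\xi\rangle|^2$ is positive. The positive operator $T^k$
fixes $\xi$ and hence preserves $\xi^\perp$. Splitting $e_j$ along
$\IC\xi\oplus\xi^\perp$ gives
$\langle e_jT^k,e_j\rangle\ge|\langle e_j,\xi\rangle|^2$. Therefore $t_k\ge\delta$
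for all $k$. Since the harmonic series diverges, this contradicts \eqref{eq:bound}.
\end{proof}

\section{Betti numbers of coverings and proof of Theorem~\ref{thm:main}}
\label{sec:betti}

The count of dimensions is the same in all degrees, so we state it in general. No
finiteness is required of the cells in dimensions other than $n$.

\begin{theorem}[Bounds by the mod $p$ Betti number of the base]\label{thm:betti}
Let $X$ be a free $Q$-$CW$-complex with finitely many orbits of $n$-cells.
\begin{enumerate}
\item If $N$ is a normal subgroup of $p$-power index in $Q$, then
\[
b_n(N\backslash X;\IF_p)\le[Q:N]\cdot b_n(Q\backslash X;\IF_p).
\]
\item If $Q$ is residually-$p$, then
\[
b_n^{(2)}(X;\caln(Q))\le b_n(Q\backslash X;\IF_p).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $R=\IF_p[Q/N]$ and $\dim_R=\dim_{\IF_p}/[Q:N]$. For (2), let
$R=\caln(Q)$ with its usual dimension function. In both cases $\dim_R$ is additive
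and $\dim_RR=1$, and the assertion to be proved is
\[
\dim_RH_n\bigl(R\otimes_{\IZ Q}C_*(X)\bigr)\le b_n(Q\backslash X;\IF_p).
\]

Choose cellular $\IZ Q$-bases of $C_*(X)$, and let $s$ be the rank of $C_n(X)$. Let
$\partial$ be the matrix of one of the differentials $\partial_n$ and
$\partial_{n+1}$. It has $s$ rows or $s$ columns, so $r=\rk\varepsilon(\partial)$ is
finite, and $\partial$ has an $r\times r$ submatrix $A$ with $\varepsilon(A)$
invertible. By Lemma~\ref{lem:finite} in case (1), and by
Theorem~\ref{thm:injective} in case (2), $A$ acts injectively on $R^r$. Hence
$R\otimes\partial$ is injective on the copy of $R^r$ indexed by the rows of $A$, and
so $\dim_R\im(R\otimes\partial)\ge\rk\varepsilon(\partial)$. By additivity,
\begin{align*}
\dim_RH_n\bigl(R\otimes_{\IZ Q}C_*(X)\bigr)
&=s-\dim_R\im(R\otimes\partial_n)-\dim_R\im(R\otimes\partial_{n+1})\\
&\le s-\rk\varepsilon(\partial_n)-\rk\varepsilon(\partial_{n+1})\\
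&=b_n(Q\backslash X;\IF_p).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a model of $EG$ with finitely many orbits of $1$-cells, which is possible
because $G$ is finitely generated. The group $Q=G/K$ acts freely on
$X=K\backslash EG$. Its subgroup $Q_i=G_i/K$ has index $[G:G_i]$ and is
residually-$p$, and $Q_i\backslash X=G_i\backslash EG$ is a model of $BG_i$ with
finitely many $1$-cells. We apply Theorem~\ref{thm:betti} with $n=1$ to the action
of $Q_i$ on $X$. Its first part, with $N=Q_{i+1}$, gives
\[
b_1(G_{i+1};\IF_p)\le[G_i:G_{i+1}]\cdot b_1(G_i;\IF_p),
\]
which is assertion (1). Its second part and (B) give
\[
[G:G_i]\cdot b_1^{(2)}(X;\caln(Q))=b_1^{(2)}(X;\caln(Q_i))\le b_1(G_i;\IF_p)
\]
for every $i$, which implies assertion (2).
\end{proof}

\begin{remark}
Neither hypothesis of Theorem~\ref{thm:betti}(2) can be omitted. For an odd prime
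$q\ne p$, the residually finite group $Q=\IZ/q*\IZ/q$ has $b_1^{(2)}(Q)=1-2/q>0$ and
$b_1(Q;\IF_p)=0$. For the trivial group $Q$ and $X=B\IZ[1/p]$, which needs infinitely
many $1$-cells, we have $b_1^{(2)}(X;\caln(Q))=1$ and $b_1(X;\IF_p)=0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLLS}
N.~Bergeron, P.~Linnell, W.~L\"uck, and R.~Sauer.
\newblock On the growth of Betti numbers in $p$-adic analytic towers.
\newblock {\em Groups Geom. Dyn.}, 8:311--329, 2014.

\bibitem{Cha}
J.~C. Cha.
\newblock Amenable $L^2$-theoretic methods and knot concordance.
\newblock arXiv:1010.1058, 2010.

\bibitem{EL}
M.~Ershov and W.~L\"uck.
\newblock The first $L^2$-Betti number and approximation in arbitrary
characteristic.
\newblock {\em Doc. Math.}, 19, 2014. arXiv:1206.0474.

\bibitem{JK}
A.~Jaikin-Zapirain and S.~Kionke.
\newblock Asymptotic invariants of residually finite just infinite groups.
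\newblock arXiv:2412.14765, 2024.

\bibitem{Kionke}
S.~Kionke.
\newblock The growth of Betti numbers and approximation theorems.
\newblock arXiv:1709.00769, 2017.

\bibitem{KS}
S.~Kionke and E.~Schesler.
\newblock Hereditarily just-infinite torsion groups with positive first
$\ell^2$-Betti number.
\newblock arXiv:2401.04542, 2024.

\bibitem{L94}
W.~L\"uck.
\newblock Approximating $L^2$-invariants by their finite-dimensional analogues.
\newblock {\em Geom. Funct. Anal.}, 4(4):455--481, 1994.

\bibitem{L02}
W.~L\"uck.
\newblock {\em $L^2$-Invariants: Theory and Applications to Geometry and
$K$-Theory}.
\newblock Ergeb. Math. Grenzgeb. (3), vol.~44. Springer-Verlag, Berlin, 2002.

\bibitem{L03}
W.~L\"uck.
\newblock $L^2$-invariants from the algebraic point of view.
\newblock arXiv:math/0310489, 2003.

\bibitem{LO}
W.~L\"uck and D.~Osin.
\newblock Approximating the first $L^2$-Betti number of residually finite groups.
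\newblock {\em J. Topol. Anal.}, 3(2):153--160, 2011.

\bibitem{Strebel}
R.~Strebel.
\newblock Homological methods applied to the derived series of groups.
\newblock {\em Comment. Math. Helv.}, 49:302--332, 1974.

\end{thebibliography}

\end{document}
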